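\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{{\bf M}}
\newcommand{\A}{{\bf A}}
\newcommand{\SMA}{\mathcal{S}^{\A}_{\M}(0,\infty)}
\newcommand{\SM}{\mathcal{S}_{\M}(0,\infty)}
\newcommand{\CM}{C_{\M}[0,\infty)}
\newcommand{\AM}{\mathcal{A}_{\M}(\HH)}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\lc}{\operatorname{(lc)}}
\newcommand{\wlc}{\operatorname{(wlc)}}
\newcommand{\dc}{\operatorname{(dc)}}
\newcommand{\mg}{\operatorname{(mg)}}
\newcommand{\nq}{\operatorname{(nq)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
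\numberwithin{equation}{section}

\begin{document}

\title[The Stieltjes moment mapping by elementary means]{The Stieltjes moment mapping in Gelfand-Shilov spaces by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorems of Debrouwere, Jim\'enez-Garrido and Sanz on the injectivity and surjectivity of the Stieltjes moment mapping in Gelfand-Shilov spaces. Moderate growth is not needed. The moment problem is solved by an explicit series built from Stieltjes' function with vanishing moments. Uniqueness, and the necessity of the growth condition for surjectivity, both come from products of the quadratic $1+u+u^2$.
\end{abstract}

\maketitle

\section{Introduction}

Stieltjes \cite{Stieltjes} observed that all the moments of $e^{-x^{1/4}}\sin(x^{1/4})$ on $(0,\infty)$ vanish. Boas \cite{Boas} and P\'olya \cite{Polya} later proved that every sequence is the moment sequence of a complex measure on the half-line, and Dur\'an \cite{Duran} showed that the system
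\begin{equation}\label{problem}
\mu_p(\varphi):=\int_0^\infty x^p\varphi(x)\dd x=c_p,\qquad p\in\N=\{0,1,2,\dots\},
\end{equation}
always has a solution in the Schwartz class with support in $[0,\infty)$.

In Gelfand-Shilov spaces one prescribes the decay of $\varphi$ by a sequence $\M=(M_p)_p$, and its regularity by a sequence $\A=(A_p)_p$. The natural data then satisfy $|c_p|\le Ch^pp!M_p$. Following work of Chung, Kim and Yeom \cite{CKY} and of Lastra and Sanz \cite{LS}, Debrouwere, Jim\'enez-Garrido and Sanz \cite[Thms.\ 3.4 and 3.5]{DJS} proved the following for log-convex and derivation closed $\M$, with $m_p=M_{p+1}/M_p$. The moment mapping $\mathcal{M}(\varphi)=(\mu_p(\varphi))_p$ is injective exactly when $\sum_p((p+1)m_p)^{-1/2}$ diverges. If it is surjective, then the growth index satisfies $\gamma(\M)>1$, and the converse holds when $\M$ has moderate growth. Moreover, each of the two properties is equivalent to the same property of the asymptotic Borel mapping on the upper half-plane.

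The proof in \cite{DJS} passes to the Borel mapping and then invokes three substantial results: the uniqueness theorem of Salinas \cite{Salinas}, the sectorial extension theorem of Thilliez \cite{Thilliez}, and a necessary condition for surjectivity from \cite{JSS}, which builds on \cite{Petzsche,SV}. Debrouwere \cite{Debrouwere} removed the hypothesis of moderate growth, by a functional analytic reduction to Petzsche's solution \cite{Petzsche} of the ultradifferentiable Borel problem. He also treated the Beurling case and continuous linear right inverses, which we do not consider. A constructive proof of the sufficiency for the Borel mapping, based on optimal flat functions and on Borel- and Laplace-like transforms, was given in \cite{JMSS}.

Our purpose is to prove both theorems of \cite{DJS} in full, and without moderate growth, by working directly with the moments. None of the results just mentioned is used, nor is the Denjoy-Carleman theorem or any functional analysis. There are two main steps.

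\begin{itemize}
\item If $w$ is Stieltjes' function, with the exponent $1/4$ replaced by a suitable $1/\beta<1/2$, then $x^{-p-1}\int_x^\infty y^pw(y)\dd y$ has only one non-zero moment, the $p$-th. A series of dilates of these functions solves \eqref{problem}.
\item The polynomial $Q(u)=1+u+u^2$ has positive coefficients, agrees with $e^u$ to first order, and satisfies $|Q(it)|\le\max\{1,t^2\}$ for real $t$. Integrating products of its dilates against $\varphi$ gives the uniqueness theorem. It also shows that $\gamma(\M)>1$ as soon as \eqref{problem} is solvable for the single sequence $c_p=(-1)^pp!M_p$.
\end{itemize}

Several ingredients are classical. The first step is Lagrange interpolation applied to the Mellin transform of $w$, followed by a summation of dilates as in the usual proofs of Borel's theorem (cf.\ \cite{Petzsche}). Testing against polynomials dominated by a weight is the standard duality in Bernstein's approximation problem, and the uniqueness criterion is a form of Carleman's \cite{Carleman}. The use of data with prescribed signs is in the spirit of Bang's theorem on quasianalytic functions with non-negative derivatives at a point \cite{Bang}. The substitution $x=t^2$ is also central in \cite{Debrouwere}. Finally, the passage between moments and Taylor coefficients is the method of Dur\'an and Estrada \cite{DE}, as adapted in \cite{DJS}; here a convolution with a test function replaces the zero-free multiplier that \cite{DJS} obtains from a Poisson integral. We have not found the two steps above, in this form, in the literature.

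Section \ref{sect-prelim} contains the definitions and shows that it suffices to solve the problem for continuous functions. The theorems are stated and proved in Section \ref{sect-main}.

\section{Preliminaries}\label{sect-prelim}

The letters $C$ and $h$ denote positive constants that may change from one formula to the next. They never depend on the running indices or variables. The Fourier transform is $\widehat\varphi(\xi)=\int_\R\varphi(x)e^{ix\xi}\dd x$.

\subsection{Weight sequences}
A \emph{weight sequence} is a positive sequence $\M=(M_p)_{p\in\N}$ with $M_0=1$ whose quotients $m_p=M_{p+1}/M_p$ tend to infinity. The conditions that occur in \cite{DJS} and concern us are:
\begin{itemize}
\item[$\lc$] $(m_p)_p$ is non-decreasing (log-convexity);
\item[$\wlc$] $((p+1)m_p)_p$ is non-decreasing (weak log-convexity);
\item[$\dc$] $m_p\le Ch^p$ (derivation closedness);
\item[$\mg$] $M_{p+q}\le Ch^{p+q}M_pM_q$ (moderate growth);
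\item[$\nq$] $\sum_p 1/((p+1)m_p)<\infty$ (non-quasianalyticity).
\end{itemize}
\emph{Throughout, $\M$ is a weight sequence satisfying $\lc$ and $\dc$, and $\A$ is a weight sequence satisfying $\wlc$ and $\nq$.}

Dividing $M_p$ by $m_0^p$ affects none of the spaces or conditions in this paper. We therefore assume that $m_0=1$, so that $\M$ is non-decreasing. We write
$$
N_p=p!M_p,\qquad a_p=\big((p+1)m_p\big)^{-1/2}.
$$
Then $1=a_0\ge a_1\ge\cdots$ and $1/N_p=(a_0\cdots a_{p-1})^2$. Furthermore,
\begin{equation}\label{leibniz}
\sum_{j=0}^p\binom pj N_j\,(p-j)!=p!\sum_{j=0}^pM_j\le 2^pN_p .
\end{equation}

A positive sequence $(b_p)_p$ is \emph{almost increasing} if $b_p\le Cb_q$ whenever $p\le q$, and \emph{almost decreasing} if $(1/b_p)_p$ is almost increasing. Thilliez's index $\gamma(\M)$ is the supremum of those $\alpha\geq 0$ for which $(m_p/(p+1)^\alpha)_p$ is almost increasing. The next lemma is well known (see \cite{JSSindex}); we include its proof.

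\begin{lemma}\label{index}
The following statements are equivalent:
$$
(a)\ \ \gamma(\M)>1;\qquad
(b)\ \ \sum_{q\ge p}\frac1{m_q}\le C\,\frac{p+1}{m_p};\qquad
(c)\ \ \sum_{q\ge p}a_q\le C(p+1)a_p .
$$
\end{lemma}

\begin{proof}
Let $(b_p)_p$ be positive and non-increasing, with tails $t_p=\sum_{q\ge p}b_q$. We claim that $t_p\le C(p+1)b_p$ holds if and only if $((p+1)^{1+\varepsilon}b_p)_p$ is almost decreasing for some $\varepsilon>0$. The lemma is this claim for $b_p=1/m_p$ and for $b_p=a_p$.

The ``if'' part follows from $\sum_{q\ge p}(q+1)^{-1-\varepsilon}\le(1+1/\varepsilon)(p+1)^{-\varepsilon}$. For the converse take $\varepsilon=1/C$. Then
$$
t_{p+1}=t_p-b_p\le\Big(1-\frac{\varepsilon}{p+1}\Big)t_p\le\Big(\frac{p+1}{p+2}\Big)^{\varepsilon}t_p,
$$
so $(p+1)^\varepsilon t_p$ is non-increasing. If $q\ge2p$ and $k=\lfloor q/2\rfloor$, then $t_k\ge(k+1)b_q$, whence
$$
\Big(\frac{q+1}2\Big)^{1+\varepsilon}b_q\le(k+1)^\varepsilon t_k\le(p+1)^\varepsilon t_p\le C(p+1)^{1+\varepsilon}b_p .
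$$
If $p\le q<2p$, it is enough to use $b_q\le b_p$.
\end{proof}

\subsection{Gelfand-Shilov spaces and ultraholomorphic classes}
Let $\HH$ be the open upper half-plane. Each of the following spaces is defined by requiring the stated bound for some $C,h>0$, all $p,q\in\N$ and all points of the domain.
\begin{itemize}
\item $\Lambda_\M$: complex sequences with $|c_p|\le Ch^pN_p$.
\item $\CM$: continuous functions on $[0,\infty)$ with $x^p|\varphi(x)|\le Ch^pN_p$.
\item $\SM$: smooth functions on $\R$, supported in $[0,\infty)$, with $|x^p\varphi^{(q)}(x)|\le C_qh^pN_p$. Here the constant $C_q$ may depend on $q$.
\item $\SMA$: smooth functions on $\R$, supported in $[0,\infty)$, with $|x^p\varphi^{(q)}(x)|\le Ch^{p+q}N_p\,q!A_q$.
\item $\AM$: holomorphic functions on $\HH$ with $|f^{(p)}(z)|\le Ch^pN_p$.
\end{itemize}
Thus $\SMA\subset\SM\subset\CM$. If $\varphi\in\CM$, the defining bounds for $p$ and $p+2$, together with $\dc$, give
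\begin{equation}\label{abs}
\int_0^\infty x^p|\varphi(x)|\dd x\le\frac\pi2\,\sup_{x\ge0}\,(x^p+x^{p+2})|\varphi(x)|\le Ch^pN_p .
\end{equation}
Hence $\mathcal M$ maps $\CM$ into $\Lambda_\M$.

All derivatives of $f\in\AM$ are Lipschitz, so they extend continuously to $\overline\HH$, and their boundary values are the successive derivatives of $f_{|\R}$. The \emph{asymptotic Borel mapping} is $\mathcal B:\AM\to\Lambda_\M$, $\mathcal B(f)=(f^{(p)}(0))_p$.

\subsection{Test functions and the Laplace transform}
We recall the usual infinite convolution (cf.\ \cite[Thm.\ 1.3.5]{Hormander}).

\begin{lemma}\label{bump}
Let $b_j>0$ and $b=\sum_{j\ge0}b_j<\infty$. There is an even function $\psi\in C^\infty(\R)$, supported in $[-b,b]$, with $\int\psi=1$ and $\|\psi^{(q)}\|_{L^1}\le(b_0\cdots b_{q-1})^{-1}$ for all $q\in\N$.
\end{lemma}

\begin{proof}
The convolution of the uniform probability measures on the intervals $[-b_j,b_j]$ is an even probability measure on $[-b,b]$. Its Fourier transform $\prod_j\sin(b_j\xi)/(b_j\xi)$ decreases rapidly, so it has a smooth density $\psi$. The derivative of the $j$-th factor is a measure of total variation $1/b_j$. To estimate $\psi^{(q)}$, put one derivative on each of the first $q$ factors.
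\end{proof}

\begin{proposition}\label{transfer}
Consider $\mathcal M$ on $\SMA$, on $\SM$ and on $\CM$, and $\mathcal B$ on $\AM$, all with target $\Lambda_\M$. If one of these four mappings is injective, then so are the others. The same holds for surjectivity.
\end{proposition}

\begin{proof}
We construct a cycle of injective linear mappings
$$
\SMA\hookrightarrow\SM\hookrightarrow\CM\xrightarrow{\ \mathcal L\ }\AM\xrightarrow{\ T\ }\SMA
$$
each of which changes the associated sequence, $\mathcal M(\varphi)$ or $\mathcal B(f)$, by a fixed linear bijection of $\Lambda_\M$. This suffices: surjectivity then passes forwards along the cycle, and injectivity backwards.

Let $\mathcal L\varphi(z)=\int_0^\infty\varphi(x)e^{ixz}\dd x$. By \eqref{abs}, $\mathcal L\varphi\in\AM$ and $(\mathcal L\varphi)^{(p)}(0)=i^p\mu_p(\varphi)$. The mapping $\mathcal L$ is injective because the Fourier transform is.

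Given $f\in\AM$, put $g(z)=f(z)(1-iz)^{-2}$. Since $|1-iz|\ge1$ on $\overline\HH$, Leibniz's rule and \eqref{leibniz} give $|g^{(p)}(z)|\le Ch^pN_p|1-iz|^{-2}$ there. Let
$$
u(x)=\frac1{2\pi}\int_\R g(\xi)e^{-ix\xi}\dd\xi .
$$
Closing the contour in $\HH$ shows that $u(x)=0$ for $x\le0$, and $p$ integrations by parts show that $|x^pu(x)|\le Ch^pN_p$. By Fourier inversion, $\widehat u=g$ on $\R$.

As $\A$ satisfies $\nq$, Lemma \ref{bump} applies with $b_j=A_j/((j+1)A_{j+1})$. After a translation it yields a smooth $\psi$, supported in some interval $[0,\ell]$, with $\int\psi=1$ and $\|\psi^{(q)}\|_{L^1}\le q!A_q$. Set $Tf=u*\psi$. This function is smooth and supported in $[0,\infty)$, and
$$
|x^p(Tf)^{(q)}(x)|\le\|\psi^{(q)}\|_{L^1}\,\sup_{y\ge0}\,(y+\ell)^p|u(y)|\le C(h+\ell)^pN_p\,q!A_q .
$$
So $Tf\in\SMA$. On $\R$ we have $\widehat{Tf}=fG$, where $G(z)=\widehat\psi(z)(1-iz)^{-2}$ is holomorphic near $0$ and $G(0)=1$. If $Tf=0$, then $f$ vanishes on a real interval, and $f\equiv0$ by the reflection principle. Finally, as formal power series,
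$$
\sum_p i^p\mu_p(Tf)\frac{z^p}{p!}=G(z)\sum_pf^{(p)}(0)\frac{z^p}{p!}.
$$
By \eqref{leibniz}, multiplication by a convergent power series preserves $\Lambda_\M$. This applies to both $G$ and $1/G$, so multiplication by $G$ is a bijection of $\Lambda_\M$.
\end{proof}

\section{The Stieltjes moment problem in Gelfand-Shilov spaces}\label{sect-main}

Let $Q(u)=1+u+u^2$. For $n\ge1$ write
$$
\prod_{j<n}Q(a_ju)=\sum_k\kappa_{n,k}u^k,\qquad \kappa_{n,k}\ge0,
$$
and consider the polynomials
$$
P_n(x)=\operatorname{Re}\prod_{j<n}Q\big(ia_j\sqrt x\,\big)=\sum_p(-1)^p\kappa_{n,2p}\,x^p,\qquad x\ge0 .
$$

\begin{lemma}\label{poly}
For every $\varphi\in\CM$ there are $\theta>0$ and $\Phi\in L^1(0,\infty)$ such that $|P_n(\tau x)\varphi(x)|\le\Phi(x)$ for all $n\ge1$, $0\le\tau\le\theta$ and $x>0$.
\end{lemma}

\begin{proof}
For real $t$ we have $|Q(it)|^2=1-t^2+t^4\le\max\{1,t^4\}$. Since $(a_j)_j$ is non-increasing,
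$$
|P_n(x)|\le\prod_{j<n}\max\{1,a_j^2x\}=\max_{p\le n}\frac{x^p}{N_p}.
$$
Take $\Phi(x)=|\varphi(x)|\sum_p(\theta x)^p/N_p$, which is integrable for small $\theta$ by \eqref{abs}.
\end{proof}

\begin{theorem}\label{inj}
Let $\M$ be a weight sequence satisfying $\lc$ and $\dc$, and $\A$ a weight sequence satisfying $\wlc$ and $\nq$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\sum_{p\ge0}((p+1)m_p)^{-1/2}=\infty$.
\item[$(ii)$] $\mathcal B:\AM\to\Lambda_\M$ is injective.
\item[$(iii)$] $\mathcal M:\CM\to\Lambda_\M$ is injective.
\item[$(iv)$] $\mathcal M:\SM\to\Lambda_\M$ is injective.
\item[$(v)$] $\mathcal M:\SMA\to\Lambda_\M$ is injective.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{transfer}, statements $(ii)$--$(v)$ are equivalent.

$(i)\Rightarrow(iii)$: Suppose that all moments of $\varphi\in\CM$ vanish. Fix $s\in\R$ and put $\varepsilon_n=s/(a_0+\dots+a_{n-1})$. Then $\varepsilon_n\to0$ and, as $a_j\le1$, also $\varepsilon_n^2\sum_{j<n}a_j^2\le|s\varepsilon_n|\to0$. Since $Q(u)=\exp(u+O(u^2))$ near $0$, for each $x\ge0$ we get
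$$
P_n(\varepsilon_n^2x)=\operatorname{Re}\prod_{j<n}Q\big(i\varepsilon_na_j\sqrt x\,\big)\longrightarrow\cos(s\sqrt x\,).
$$
Lemma \ref{poly} allows us to use dominated convergence, so
$$
0=\lim_{n\to\infty}\int_0^\infty P_n(\varepsilon_n^2x)\varphi(x)\dd x=\int_0^\infty\cos(s\sqrt x\,)\varphi(x)\dd x=\int_\R e^{ist}|t|\varphi(t^2)\dd t .
$$
As $s$ is arbitrary, $\varphi\equiv0$.

$(iii)\Rightarrow(i)$: Suppose that $\sum_p a_p<\infty$. Let $\psi$ and $b$ be given by Lemma \ref{bump} for the sequence $a_0,a_0,a_1,a_1,\dots$. Then $t^{2p}|\widehat\psi(t)|\le\|\psi^{(2p)}\|_{L^1}\le N_p$ and $\widehat\psi(0)=1$. Hence $\varphi(x)=\sin(b\sqrt x\,)\,\widehat\psi(\sqrt x\,)$ is a non-zero element of $\CM$. Since $\widehat\psi$ is even, Fourier inversion gives
\[
\mu_p(\varphi)=\int_\R t^{2p+1}\sin(bt)\widehat\psi(t)\dd t=(-1)^{p+1}2\pi\,\psi^{(2p+1)}(b)=0,\qquad p\in\N. \qedhere
\]
\end{proof}

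We turn to surjectivity. In \cite[Thm.\ 3.5]{DJS} the implication from $(v)$ to $(i)$--$(iv)$ below is obtained under the additional hypothesis $\mg$, and statement $(vi)$ does not appear.

\begin{theorem}\label{surj}
Let $\M$ be a weight sequence satisfying $\lc$ and $\dc$, and $\A$ a weight sequence satisfying $\wlc$ and $\nq$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\mathcal M:\SMA\to\Lambda_\M$ is surjective.
\item[$(ii)$] $\mathcal M:\SM\to\Lambda_\M$ is surjective.
\item[$(iii)$] $\mathcal M:\CM\to\Lambda_\M$ is surjective.
\item[$(iv)$] $\mathcal B:\AM\to\Lambda_\M$ is surjective.
\item[$(v)$] $\displaystyle\sup_{p\in\N}\frac{m_p}{p+1}\sum_{q\ge p}\frac1{m_q}<\infty$, that is, $\gamma(\M)>1$.
\item[$(vi)$] Some $\varphi\in\CM$ has the moments $\mu_p(\varphi)=(-1)^pp!M_p$, $p\in\N$.
\end{itemize}
\end{theorem}

The solutions will be assembled from the following functions, which depend on $\M$ only through the choice of $\beta$.

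\begin{lemma}\label{biorth}
Let $\beta>2$. There are $D>0$ and continuous functions $v_p$ on $[0,\infty)$ such that, for all $p,q\in\N$:
\begin{itemize}
\item[$(a)$] $x^q|v_p(x)|\le2^\beta D^qq!^\beta$ for $x\ge0$.
\item[$(b)$] $\mu_q(v_p)=0$ if $q\ne p$, while $d_p:=\mu_p(v_p)$ satisfies $|d_p|\ge2^{-p}(p+1)!^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w(x)=\operatorname{Im}\exp(-e^{-i\pi/\beta}x^{1/\beta})$ and $\delta=\cos(\pi/\beta)$, which is positive because $\beta>2$. With $t=x^{1/\beta}$ and $D=(\beta/\delta)^\beta$ we have
\begin{equation}\label{wbound}
x^q|w(x)|\le\big(t^qe^{-\delta t/\beta}\big)^\beta\le D^qq!^\beta .
\end{equation}
Euler's integral $\int_0^\infty t^{\sigma-1}e^{-\zeta t}\dd t=\Gamma(\sigma)\zeta^{-\sigma}$, valid for $\sigma>0$ and $\operatorname{Re}\zeta>0$, gives
\begin{equation}\label{mellin}
\int_0^\infty x^{s-1}w(x)\dd x=\beta\,\Gamma(\beta s)\sin(\pi s),\qquad s>0 .
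\end{equation}
In particular all moments of $w$ vanish. Define
$$
v_p(x)=-\int_0^1y^pw(xy)\dd y=\int_1^\infty y^pw(xy)\dd y .
$$
The first integral is continuous on $[0,\infty)$, and it agrees with the second for $x>0$ because $\mu_p(w)=0$.

$(a)$: Insert \eqref{wbound} in the first integral if $q\le p$, and in the second if $q\ge p+2$. In both cases $x^q|v_p(x)|\le D^qq!^\beta$. For $q=p+1$ take the geometric mean of the bounds for $q-1$ and $q+1$, and use $(q-1)!\,(q+1)!\le2\,q!^2$.

$(b)$: We have $(x^{p+1}v_p(x))'=-x^pw(x)$. Write $x^qv_p(x)=x^{q-p-1}\cdot x^{p+1}v_p(x)$ and integrate by parts; the boundary terms vanish by $(a)$. For $q\ne p$ this gives $\mu_q(v_p)=\mu_q(w)/(q-p)=0$. For $q=p$ it gives the derivative of \eqref{mellin} at $s=p+1$:
$$
d_p=\int_0^\infty x^pw(x)\log x\dd x=(-1)^{p+1}\,\frac{\pi\,\Gamma(\beta(p+1)+1)}{p+1}.
$$
The function $\log\Gamma(\,\cdot\,+1)$ is convex and vanishes at $0$, so $\Gamma(\beta(p+1)+1)\ge(p+1)!^\beta$. The bound for $|d_p|$ follows.
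\end{proof}

\begin{proof}[Proof of Theorem \ref{surj}]
Statements $(i)$--$(iv)$ are equivalent by Proposition \ref{transfer}, the two forms of $(v)$ are equivalent by Lemma \ref{index}, and $(iii)\Rightarrow(vi)$ is trivial.

$(vi)\Rightarrow(v)$: Take $\theta$ and $\Phi$ from Lemma \ref{poly} and put $I=\|\Phi\|_{L^1}$. The signs of the moments cancel those of the coefficients of $P_n$, so
\begin{equation}\label{positive}
\sum_p\kappa_{n,2p}\,\theta^pN_p=\int_0^\infty P_n(\theta x)\varphi(x)\dd x\le I .
\end{equation}
All terms on the left are non-negative, and the first equals $1$; in particular $I\ge1$.

Let $1\le k<n$. Denote by $S$ the sum of $a_k,\dots,a_{n-1}$ and by $E$ their elementary symmetric function of degree $2k$. In $\prod_{j<n}Q(a_ju)$, choose the quadratic term from each of the first $k$ factors, and the linear term from $2k$ of the others. This shows that $\kappa_{n,4k}\ge E/N_k$. The term $p=2k$ of \eqref{positive} therefore yields
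$$
E\le I\theta^{-2k}\frac{N_k}{N_{2k}}=I\theta^{-2k}(a_k\cdots a_{2k-1})^2\le I\,(a_k/\theta)^{2k}.
$$
On the other hand, $(2k)!\,E$ is the sum of $a_{j_1}\cdots a_{j_{2k}}$ over all ordered tuples of distinct indices in $[k,n)$. Whichever indices have already been chosen, the $a_j$ that remain available add up to at least $S-2ka_k$. Hence $(2k)!\,E\ge(S-2ka_k)^{2k}$ if $S>2ka_k$. As $(2k)!\le(2k)^{2k}$, in every case
$$
S\le2ka_k\,(1+I/\theta).
$$
Letting $n\to\infty$, we obtain condition $(c)$ of Lemma \ref{index} for all $p=k\ge1$, and thus also for $p=0$.

$(v)\Rightarrow(iii)$: Choose $\beta>2$ and $K\ge1$ such that $\rho_p=m_p/(p+1)^{\beta-1}$ satisfies $\rho_p\le K\rho_q$ for $p\le q$. Note that $\rho_0\cdots\rho_{q-1}=N_q/q!^\beta$. We claim that
\begin{equation}\label{rho}
\rho_p^{\,q-p-1}\le K^{p+q+1}\,\frac{N_q/q!^\beta}{N_{p+1}/(p+1)!^\beta},\qquad p,q\in\N .
\end{equation}
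Indeed, if $q>p$, the fraction is $\rho_{p+1}\cdots\rho_{q-1}\ge(\rho_p/K)^{q-p-1}$. If $q\le p$, its reciprocal is $\rho_q\cdots\rho_p\le(K\rho_p)^{p+1-q}$.

Let $(c_p)_p\in\Lambda_\M$, and fix $C,h\ge1$ with $|c_p|\le Ch^pN_{p}\le Ch^pN_{p+1}$. Put $R=4Kh$ and, with $v_p$ and $d_p$ from Lemma \ref{biorth},
\begin{equation}\label{solution}
\varphi=\sum_{p=0}^\infty\varphi_p,\qquad\varphi_p(x)=\frac{c_p}{d_p\,(R\rho_p)^{p+1}}\;v_p\Big(\frac{x}{R\rho_p}\Big).
\end{equation}
Then $\mu_p(\varphi_p)=c_p$, and the other moments of $\varphi_p$ vanish. By Lemma \ref{biorth} and \eqref{rho},
\begin{align*}
x^q|\varphi_p(x)|&\le\frac{2^{p+\beta}|c_p|}{(p+1)!^\beta}\,(R\rho_p)^{q-p-1}D^qq!^\beta\\
&\le2^{p+\beta}\,\frac{|c_p|}{N_{p+1}}\Big(\frac KR\Big)^{p+1}(KRD)^qN_q
\;\le\;2^{\beta-p}\,C\,(KRD)^qN_q .
\end{align*}
So the series converges uniformly and $\varphi\in\CM$. The bounds for $q$ and $q+2$ justify integrating $x^q\varphi(x)$ term by term, which gives $\mu_q(\varphi)=c_q$ for all $q\in\N$.
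\end{proof}

As in \cite{DJS}, the two theorems exclude one another.

\begin{corollary}
None of the four mappings in Proposition \ref{transfer} is bijective.
\end{corollary}

\begin{proof}
Surjectivity implies $\sum_pa_p<\infty$, by Theorem \ref{surj} and Lemma \ref{index}. Theorem \ref{inj} then rules out injectivity.
\end{proof}

\begin{remark}
The implication $(v)\Rightarrow(iii)$ did not use $\dc$, and it only required $|c_p|\le Ch^pN_{p+1}$. For fixed $h$, formula \eqref{solution} is linear in $(c_p)_p$, and the constant $KRD=4K^2Dh$ in the resulting decay estimate is a fixed multiple of $h$. The sequence $\A$ entered only in the choice of $\psi$ in Proposition \ref{transfer}, where $\wlc$ was not needed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bang} T.~Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. \textbf{1} (1953), 137--152.

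\bibitem{Boas} R.~P.~Boas, \emph{The Stieltjes moment problem for functions of bounded variation}, Bull. Amer. Math. Soc. \textbf{45} (1939), 399--404.

\bibitem{Carleman} T.~Carleman, \emph{Les fonctions quasi analytiques}, Gauthier-Villars, Paris, 1926.

\bibitem{CKY} S.-Y.~Chung, D.~Kim, Y.~Yeom, \emph{Stieltjes moment problem for Gelfand-Leontiev spaces}, Fract. Calc. Appl. Anal. \textbf{2} (1999).

\bibitem{Debrouwere} A.~Debrouwere, \emph{Solution to the Stieltjes moment problem in Gelfand-Shilov spaces}, Studia Math. \textbf{254} (2020), 295--323; arXiv:1905.07148.

\bibitem{DJS} A.~Debrouwere, J.~Jim\'enez-Garrido, J.~Sanz, \emph{Injectivity and surjectivity of the Stieltjes moment mapping in Gelfand-Shilov spaces}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{113} (2019), 3341--3358; arXiv:1902.01305.

\bibitem{Duran} A.~J.~Dur\'an, \emph{The Stieltjes moments problem for rapidly decreasing functions}, Proc. Amer. Math. Soc. \textbf{107} (1989), 731--741.

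\bibitem{DE} A.~L.~Dur\'an, R.~Estrada, \emph{Strong moment problems for rapidly decreasing smooth functions}, Proc. Amer. Math. Soc. \textbf{120} (1994), 529--534.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem{JMSS} J.~Jim\'enez-Garrido, I.~Miguel-Cantero, J.~Sanz, G.~Schindl, \emph{Optimal flat functions in Carleman-Roumieu ultraholomorphic classes in sectors}, Results Math. \textbf{78} (2023), Paper No.~98.

\bibitem{JSS} J.~Jim\'enez-Garrido, J.~Sanz, G.~Schindl, \emph{Injectivity and surjectivity of the asymptotic Borel map in Carleman ultraholomorphic classes}, J. Math. Anal. Appl. \textbf{469} (2019), 136--168; arXiv:1805.01153.

\bibitem{JSSindex} J.~Jim\'enez-Garrido, J.~Sanz, G.~Schindl, \emph{Indices of O-regular variation for weight functions and weight sequences}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{113} (2019), 3659--3697.

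\bibitem{LS} A.~Lastra, J.~Sanz, \emph{Stieltjes moment problem in general Gelfand-Shilov spaces}, Studia Math. \textbf{192} (2009), 111--128.

\bibitem{Petzsche} H.-J.~Petzsche, \emph{On E.~Borel's theorem}, Math. Ann. \textbf{282} (1988), 299--313.

\bibitem{Polya} G.~P\'olya, \emph{Sur l'ind\'etermination d'un probl\`eme voisin du probl\`eme des moments}, C. R. Acad. Sci. Paris \textbf{207} (1938), 708--711.

\bibitem{Salinas} B.~Rodr\'iguez-Salinas, \emph{Funciones con momentos nulos}, Rev. Acad. Ci. Madrid \textbf{49} (1955), 331--368.

\bibitem{SV} J.~Schmets, M.~Valdivia, \emph{Extension maps in ultradifferentiable and ultraholomorphic function spaces}, Studia Math. \textbf{143} (2000), 221--250.

\bibitem{Stieltjes} T.~J.~Stieltjes, \emph{Recherches sur les fractions continues}, Ann. Fac. Sci. Toulouse \textbf{8} (1894), J1--J122.

\bibitem{Thilliez} V.~Thilliez, \emph{Division by flat ultradifferentiable functions and sectorial extensions}, Results Math. \textbf{44} (2003), 169--188.

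\end{thebibliography}

\end{document}
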